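\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mean}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}

\title{Exact Asymptotics of the effective Conductivity\\
for strongly disordered planar Resistor Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider independent conductances $e^{\beta X_e}$ on the square, triangular
and honeycomb lattices. We prove that the ratio of the effective conductivity to
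the conductance at the percolation threshold tends to one as $\beta\to\infty$,
with no symmetry assumption on the law of $X_e$. This settles the prefactor
problem of critical path analysis on these lattices, including the constant. The
main tool is a bound on the influence of a box, obtained by an iteration over
scales, which allows a comparison with an exactly self-dual network.
\end{abstract}

\section{Description of the Main Result}

Let $\LL$ be the square, triangular or honeycomb lattice in its regular
embedding. The respective thresholds $p_c$ for bond percolation are $1/2$,
$2\sin(\pi/18)$ and $1-2\sin(\pi/18)$, see \cite{Wie}. Each edge $e$ carries the
conductance $c_e=e^{\beta X_e}$, where the $X_e$ are independent copies of a real
random variable $X$ and $\beta>0$ is the strength of the disorder. We assume:
\begin{itemize}
\item[$(a.1)$] there is $x_c$ with $\PR(X>x_c)=p_c$, and the distribution
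function of $X$ has a derivative $\varrho\in(0,\infty)$ at $x_c$;
\item[$(a.2)$] $\mean[e^{t|X|}]<\infty$ for all $t>0$.
\end{itemize}
Let $\Gamma$ be the translation group of $\LL$, and let $\mathbb T_N$ be the
torus $\mathbb R^2/N\Gamma$. For a network on $\LL/N\Gamma$ and
$\xi\in\mathbb R^2$ put
\begin{equation}\label{eq:energy}
\E=\min\Bigl\{\sum_e c_e(\nabla_eV)^2:\ V(x)-\xi\cdot x
\text{ is $N\Gamma$-periodic}\Bigr\}=:|\mathbb T_N|\,\xi\cdot\Sigma_N\xi .
\end{equation}
For fixed $\beta$ the matrix $\Sigma_N$ converges in probability to a
deterministic positive definite matrix; see \cite{Owh} for bounded $X$ and
\cite{NSS} for degenerate conductances. By symmetry the limit is
$\sigma(\beta)\,\mathrm{Id}$, and $\sigma(\beta)$ is the \emph{effective
conductivity}. A constant conductance $g$ gives $\sigma=g$, $\sqrt3\,g$ and
$g/\sqrt3$ on the three lattices.

Critical path analysis was introduced by Ambegaokar, Halperin and Langer
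\cite{AHL}, see also \cite{SE}. It asserts that for large $\beta$ the current is
limited by the weakest edges needed to percolate, so that $\sigma(\beta)$ is
governed by the \emph{critical conductance} $e^{\beta x_c}$. Results on the
exponential rate were obtained for continuous media in \cite{Koz}, \cite{GK}, and
for hopping networks in \cite{Fag}. The prefactor
$\sigma(\beta)e^{-\beta x_c}$ is more delicate. Scaling arguments
\cite{LD}, \cite{TH}, \cite{SE} suggest the order $\beta^{-(d-2)\nu}$, where
$\nu$ is the correlation length exponent, hence order one in the plane. On the
square lattice with $X-x_c$ symmetric, the duality of Keller \cite{Kel} and Dykhne
\cite{Dyk} shows that the prefactor equals one. The triangular and honeycomb
networks are not self-dual, and to our knowledge even the order of their prefactor
has not been established. We determine its limit.

\begin{theorem}\label{thm:main}
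Assume $(a.1)$ and $(a.2)$. On each of the three lattices,
\[
\lim_{\beta\to\infty}\sigma(\beta)\,e^{-\beta x_c}=1 .
\]
\end{theorem}

\begin{remark}
The homogeneous network with the same conductivity therefore has bond conductance
asymptotic to $e^{\beta x_c}$, $e^{\beta x_c}/\sqrt3$ and $\sqrt3\,e^{\beta x_c}$
respectively. Assumption $(a.2)$ is used only for the convergence of $\Sigma_N$.
We obtain no rate of convergence, and no result in dimension $d\geq3$.
\end{remark}

\paragraph{Description of the method} Normalize $x_c=0$. We first show that edges
with $|\log c_e|>K$ may be replaced by perfect conductors and insulators, with an
error which is small for large $K$, uniformly in $\beta$. What remains is critical
percolation with a density of order $1/\beta$ of ordinary resistors.

On the triangular lattice these resistors come in two kinds, according to the
states of the other two edges of their triangle. Duality followed by the
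star-triangle transformation exchanges the kinds. Their frequencies differ, so the
network is not self-dual. However, a resistor matters only if four alternating
arms leave it, and far from the resistor the arms have forgotten its kind. We may
thus trade one kind for the other until the frequencies agree.

Both steps need a bound of the correct order on the influence of a box. The
ellipticity ratio is useless for this purpose. We use instead primal circuits of
small resistance and dual circuits of small conductance, which we construct by a
hole-filling iteration in the manner of Widman \cite{Wid}. Lemma~\ref{lem:wild}
adapts the stability arguments of Kesten \cite{Kes} and of Garban, Pete and Schramm
\cite{GPS2}. Proposition~\ref{prop:memory} is a qualitative version, for our
lattice, of the loss of memory found in \cite{GPS1} and \cite{DS}.

Section~\ref{sec:det} contains the deterministic estimates, and
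Section~\ref{sec:near} the bound on influences. In Section~\ref{sec:piv} we
compare the two kinds of resistors. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}.

\section{Deterministic Estimates for planar Networks}\label{sec:det}

\subsection{Notation and Basic Definitions}

Until the last step of the proof, $\LL$ is the square or the triangular lattice.
We partition its edges into \emph{cells} indexed by $\Gamma\cong\mathbb Z^2$. A
cell is an upward triangle in the triangular case, and the pair of edges going
east and north from a vertex in the square case. Distances and rectangles refer to
these coordinates. The box $\Lambda_r$ consists of the cells with index in
$[-r,r]^2$, and $\A(r,\ell)=\Lambda_\ell\setminus\Lambda_r$. On the torus we use
only boxes with $\ell\le N/4$. Constants $c,C$ may depend on the lattice and on
the law of $X$.

Conductances may take values in $[0,\infty]$, with $0\cdot\infty=0$. Edges with
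$c_e=\infty$ are \emph{open} and edges with $c_e=0$ are \emph{closed}. Fix a unit
vector $\xi$ in \eqref{eq:energy}. Thomson's principle reads
\begin{equation}\label{eq:thomson}
\E^{-1}=\min\Bigl\{\sum_e\theta_e^2/c_e:\ \operatorname{div}\theta=0,\
\sum_e\theta_e\,\xi\cdot e=1\Bigr\}.
\end{equation}
If $0<\E<\infty$, the minimizers satisfy $\theta_e=c_e\nabla_eV/\E$ whenever
$0<c_e<\infty$. They therefore place the same fraction $s(D)$ of their energy on a
set of edges $D$. We put $s(D)=0$ if $\E\in\{0,\infty\}$.

A divergence-free flow is the rotated gradient of a stream function on the faces.
This gives the usual duality: if $\Sigma_N$ is finite and positive definite, the
dual network, with conductances $1/c_e$, has matrix
\begin{equation}\label{eq:dual}
\Sigma_N^*=\Sigma_N/\det\Sigma_N .
\end{equation}

For a box $\Lambda$, let $\E^{\Lambda,t}$ be the energy when all edges of
$\Lambda$ have conductance $t$. The \emph{influence} of $\Lambda$ is
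\[
\Theta(\Lambda)=1\wedge\log\bigl(\E^{\Lambda,\infty}/\E^{\Lambda,0}\bigr),
\]
understood as $0$ if the two energies agree. It increases with $\Lambda$ and
depends only on the conductances outside $\Lambda$. Testing \eqref{eq:thomson} for
$\E^{\Lambda,\infty}$ with the optimal flow for $\E$ gives
$\E^{\Lambda,\infty}\ge\E/(1-s(\Lambda))$. Hence, whatever the conductances inside
$\Lambda$,
\begin{equation}\label{eq:share}
s(\Lambda)\le\Theta(\Lambda).
\end{equation}

An \emph{observable} is a function $F=f(\log\xi\cdot\Sigma_N\xi)$, where
$f:\mathbb R\to[0,1]$ is nondecreasing and $1$-Lipschitz, and is extended to
$\pm\infty$ by continuity. A modification inside $\Lambda$ changes $F$ by at most
$\Theta(\Lambda)$. All our estimates are uniform over observables.

\subsection{Influence of a box}

An annulus is \emph{doubly crossed} if at least two distinct open clusters of the
annulus join its two boundaries. Given a set $W$ of cells, the annulus is
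\emph{$W$-crossed} if the edges of $W$ can be declared open or closed so that it
becomes doubly crossed. By convention both properties hold for $\A(r,\ell)$ when
$\ell\le2r$.

\begin{lemma}\label{lem:arms}
Suppose that every edge of $\A(r,\ell)$ outside $W$ is open or closed. If
$\A(r,\ell)$ is not $W$-crossed, then $\Theta(\Lambda_r)=0$.
\end{lemma}

\begin{proof}
Give the edges of $\Lambda_r$ a conductance $t\in(0,\infty)$. Finiteness of the
energy depends only on the set of open edges. So if $\E^{\Lambda_r,t}=\infty$,
then $\E^{\Lambda_r,0}=\infty$ and there is nothing to prove.

Otherwise let $V$ be a minimizer, and suppose that $V(x)>V(y)$ for an edge $xy$ of
$\Lambda_r$. Consider the vertices joined to $x$ inside $\{V\ge V(x)\}$ by edges
of positive conductance. This set reaches $\partial\Lambda_\ell$, since otherwise
lowering $V$ slightly on it would decrease the energy. Likewise $y$ is joined to
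$\partial\Lambda_\ell$ inside $\{V\le V(y)\}$. Open the edges of $W$ along two
such paths and close the other edges of $W$. No open edge leaves $\{V\ge V(x)\}$,
so the annulus is doubly crossed, a contradiction.

Thus $V$ is constant on $\Lambda_r$, and
$\E^{\Lambda_r,t}=\E^{\Lambda_r,\infty}$. Now take the infimum over $t>0$.
\end{proof}

A box $\Lambda$ is \emph{$R$-shielded} in $\Lambda'\supset\Lambda$ if
$\Lambda'\setminus\Lambda$ contains three disjoint circuits around $\Lambda$
which are, from the inside out, a dual circuit $\gamma_1$, a primal circuit
$\gamma_2$ and a dual circuit $\gamma_3$, such that
\[
\sum_{e\text{ crosses }\gamma_1}c_e\le R,\qquad
\sum_{e\in\gamma_2}c_e^{-1}\le R,\qquad
\sum_{e\text{ crosses }\gamma_3}c_e\le R .
\]

\begin{lemma}\label{lem:shield}
Let $\Lambda$ be $R$-shielded in $\Lambda'$. Then
\begin{itemize}
\item[(i)] $\Theta(\Lambda)\le2R^2s(\Lambda')$;
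\item[(ii)] if one conductance in $\Lambda$ is changed from $0$ to a value at most
$t$, or from $\infty$ to a value at least $1/t$, then any observable changes by at
most $tR\,\Theta(\Lambda')$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $0<\E<\infty$, and write $s=s(\Lambda')$. By the
Cauchy--Schwarz inequality, the oscillation of $V$ on $\gamma_2$ is at most
$(Rs\E)^{1/2}$. Inside $\gamma_2$, truncate $V$ to its range on $\gamma_2$; this
does not increase the energy. Then replace it inside $\gamma_1$ by a constant from
that range. The resulting test function gives
$\E^{\Lambda,\infty}\le(1+R^2s)\E$.

Similarly, the stream function of the optimal flow oscillates by at most
$(Rs/\E)^{1/2}$ on $\gamma_3$. Truncate it inside $\gamma_3$, and then make it
constant inside $\gamma_2$. These operations preserve the constraints in
\eqref{eq:thomson}, and the new flow vanishes on $\Lambda$. Hence
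$1/\E^{\Lambda,0}\le(1+R^2s)/\E$, which proves (i).

For (ii), use the truncated potential in the first case and the truncated stream
function in the second. They show that $\log\E$ changes by at most $tRs$, and
\eqref{eq:share} applies.

If $\E=0$ or $\E=\infty$, apply the same constructions to a potential,
respectively a flow, of zero energy. The oscillation then vanishes, so no
modification in $\Lambda$ changes $\E$.
\end{proof}

\section{Near-critical Networks}\label{sec:near}

\subsection{Facts from percolation theory}

Let $\pi(r,\ell)$ be the probability that $\A(r,\ell)$ is doubly crossed at
$p_c$; this is the alternating four-arm probability. Inner radii are at least a
fixed constant $r_0$, and $\pi(\ell)=\pi(r_0,\ell)$. For $\eps\in(0,1]$ set
\[
L(\eps)=\min\{\ell\ge r_0:\ \eps\,\ell^2\pi(\ell)\ge1\}.
\]
We use the following standard facts. They go back to Kesten \cite{Kes}; see also
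\cite{Nol}, and \cite{GM} for bond percolation on the triangular lattice. The lower
bound in (P1) follows from the five-arm estimate \cite{KSZ}, and both it and (P2)
use Reimer's inequality \cite{Rei}. Here $\gamma>0$ is a constant.
\begin{itemize}
\item[(P1)] For $r\le m\le\ell$ we have
$\pi(r,m)\pi(m,\ell)\asymp\pi(r,\ell)\ge c\,(r/\ell)^{2-\gamma}$.
\item[(P2)] At $p_c$, three distinct clusters cross $\A(r,\ell)$ with probability
at most $C(r/\ell)^\gamma\pi(r,\ell)$.
\item[(P3)] Fix $\kappa>0$ and an aspect ratio. There is $C_\kappa$ such that for
small $\eps$, a rectangle of width at least $C_\kappa L(\eps)$ has an open crossing
in the long direction at $p_c+\eps$ with probability at least $1-\kappa$. The same
holds for dual crossings at $p_c-\eps$.
\end{itemize}
The last fact is the separation of arms. Fix a closed edge of the central cell.
Let $H_\ell$ be the event that its endpoints lie in distinct clusters of
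$\Lambda_\ell$, both reaching $\partial\Lambda_\ell$. Given an outer radius $r$,
let $H'_m$ be the event that $\A(m,r)$ is doubly crossed.
\begin{itemize}
\item[(P4)] For each $\eta>0$ there is $c_\eta>0$ with the following property at
$p_c$. For $n\ge r_0$ and $r\ge100n$ there are events $S$ and $S'$ of probability
at least $1-\eta$, depending on $\A(n,4n)$ and $\A(8n,32n)$ respectively, such
that for all configurations $Y$ in $\Lambda_n$ and $Z$ in $\A(32n,r)$,
\[
\PR(H_r\mid Y,Z)\ge c_\eta\,\PR(H_{2n}\cap S\mid Y)\,
\PR(H'_{16n}\cap S'\mid Z).
\]
\end{itemize}
The events $S$ and $S'$ say that all arms arriving at $\partial\Lambda_{2n}$ from
the inside, respectively at $\partial\Lambda_{16n}$ from the outside, can be made
well separated. The inequality is the gluing of separated arms by box crossings and
the locally monotone FKG inequality, see \cite[Section 4]{Nol}. The gluing does not
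involve the edges in $Y$ and $Z$, so it may be performed conditionally on them.

By (P1), $c(\ell/m)^\gamma\le\ell^2\pi(\ell)/(m^2\pi(m))\le C(\ell/m)^2$ for
$m\le\ell$. Consequently
\begin{equation}\label{eq:L}
\eps L(\eps)^2\pi(L(\eps))\asymp1,\qquad
L(\eps')\le C(\eps/\eps')^{1/\gamma}L(\eps)\quad\text{for }\eps'\le\eps .
\end{equation}

\subsection{Arms in the presence of defects}

Let $\omega$ be critical percolation. Let $W$ contain each cell with probability
$\eps$, independently of the other cells and of $\omega$. Denote by
$\pi_\eps(r,\ell)$ the probability that $\A(r,\ell)$ is $W$-crossed.

\begin{lemma}\label{lem:wild}
We have $\pi_\eps(r,\ell)\le C\,(1+\ell/L(\eps))^2\,\pi(r,\ell)$.
\end{lemma}

\begin{proof}
Since $\pi_\eps$ decreases in $\ell$, by (P1) it suffices to show
$\pi_\eps(r,\ell)\le C_1\pi(r,\ell)$ for $\ell\le c_1L(\eps)$. We use induction on
$\ell$ and, for fixed $\ell$, downward induction on $r$. The case $\ell\le100r$ is
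trivial.

Take an assignment of the edges of $W$ for which $\A(r,\ell)$ is doubly crossed.
One at a time, restore the edges of $W$ in $\A(8r,\ell/8)$ to their states in
$\omega$. If the double crossing survives, then $\A(8r,\ell/8)$ is doubly crossed
in $\omega$.

Otherwise it is destroyed by an edge of some cell $v\in W$, with
$8r\le|v|\le\ell/8$. When this edge is closed, its endpoints lie in distinct
clusters which both touch the boundary of $\A(r,\ell)$; if not, its state could
not affect the number of crossing clusters. Thus the disjoint annuli
$\A(r,|v|/2)$, $\A(2|v|,\ell)$ and $v+\A(r_0,|v|/4)$ are all $W$-crossed.
Independence, the induction hypothesis and (P1) give
\[
\frac{\pi_\eps(r,\ell)}{\pi(r,\ell)}
\le C_0+CC_1^3\,\eps\sum_{|v|\le\ell}\pi(|v|)
\le C_0+CC_1^3\,\eps\ell^2\pi(\ell)\le C_0+CC_1^3c_1^\gamma .
\]
Choose $C_1\ge2C_0$, and then $c_1$ small.
\end{proof}

\subsection{Circuits and influences}

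Let $\delta>0$ be small and write $L=L(\delta)$. Let $\mu_c$ be the law of a cell
whose edges are independently open with probability $p_c$ and closed otherwise. A
set of edges of a cell induces a partition of its three vertices. We order
partitions so that more connections means larger. For $M\ge1$, a law $\mu$ of the
conductances of a cell is \emph{$M$-admissible} if
\begin{itemize}
\item[$(b.1)$] $\mu\ge(1-\eps)\mu_c$, where $\eps=1\wedge M\delta$;
\item[$(b.2)$] the partition induced by $\{c_e\ge1/M\}$ stochastically dominates
that of percolation at $p_c+\delta/M$, and the partition induced by $\{c_e>M\}$ is
dominated by that of percolation at $p_c-\delta/M$.
\end{itemize}
Admissibility is preserved under mixtures. In this subsection the cells are
independent, with an $M$-admissible law. By $(b.1)$ we can realize the network as
critical percolation modified on a set $W$ as above. Lemma~\ref{lem:wild} and
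\eqref{eq:L} give
\begin{equation}\label{eq:wild}
\pi_\eps(r,m)\le CM^C\pi(r,m),\qquad r\le m\le L .
\end{equation}

\begin{lemma}\label{lem:circuits}
Let $\kappa>0$. For $\ell\ge C_\kappa L(\delta/M)$, with probability at least
$1-\kappa$, the box $\Lambda_\ell$ is $R$-shielded in $\Lambda_{32\ell}$ with
$R=C_\kappa M^C(\ell/L)^2$.
\end{lemma}

\begin{proof}
The three circuits can be extracted from twelve crossings of rectangles of width
$2\ell$ and bounded aspect ratio. It is enough to construct one such crossing. We
begin with the primal case.

Call an edge \emph{usable} if $c_e\ge1/M$. For fixed $\lambda\ge3$ consider the
decreasing rectangles
\[
Q_i=[0,\lambda\ell]\times[-h_i,h_i],\qquad
h_i=\frac\ell2\Bigl(1+\frac1{i+1}\Bigr),\qquad
m_i=\frac{h_i-h_{i+1}}2\asymp\frac{\ell}{(i+1)^2}.
\]
The \emph{cost} of a usable path is the number of its edges which have finite
conductance and lie at distance at least $\ell$ from both short sides. Let $n_i$ be
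the least cost of a usable left-right crossing of $Q_i$. By $(b.2)$ and (P3),
$\bigcap_iQ_i$ has a usable crossing with probability as close to one as we wish.
On this event $n_i\le C\ell^2$ for all $i$.

Let $I_i$ be the number of edges in cells $v\in W$ meeting $Q_0$ for which
$v+\A(r_0,m_i)$ is $W$-crossed. We claim that
\begin{equation}\label{eq:hole}
n_i\le\tfrac12n_{i+1}+\tfrac12I_i .
\end{equation}
Let $d(x)$ be the least cost of reaching $x$ from the left side within $Q_i$. For
$1\le j\le n_i$, the usable edges of $Q_i$ between $\{d<j\}$ and $\{d\ge j\}$ form
a cutset $\Pi_j$. These cutsets are disjoint and consist of edges of cost one. An
optimal simple crossing of $Q_{i+1}$ meets all of them, so it meets at least
$2n_i-n_{i+1}$ of them exactly once.

Let $e$ be its only edge in such a $\Pi_j$. Since $0<c_e<\infty$, the cell of $e$
is in $W$. Open the other edges of the crossing, and close all remaining edges of
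$W$. Now $\Pi_j$ has no open edge, so the two halves of the crossing lie in
distinct clusters of $Q_i$. Both extend to distance $\ell$ from $e$. Hence $e$ is
counted by $I_i$, which proves \eqref{eq:hole}.

Iteration gives $n_0\le\sum_i2^{-i-1}I_i$. By \eqref{eq:wild}, (P1) and
\eqref{eq:L},
\[
\mean[I_i]\le C\ell^2M\delta\,\pi_\eps(r_0,m_i\wedge L)
\le CM^C(i+1)^4\ell^2\delta\,\pi(L)\le CM^C(i+1)^4(\ell/L)^2 .
\]
By Markov's inequality, $n_0\le C_\kappa M^C(\ell/L)^2$ with high probability. The
optimal crossing of $Q_0$ contains a crossing of its middle part
$[\ell,(\lambda-1)\ell]\times[-\ell,\ell]$ with resistance at most $Mn_0$.

For dual crossings, repeat the argument on the dual lattice with conductances
$1/c_e$. It applies because two distinct dual crossing clusters of an annulus are
separated by two distinct primal ones, up to a bounded change of the radii.
\end{proof}

\begin{proposition}\label{prop:infl}
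For fixed $\delta$ and $M$, and all large $N$, the following bounds hold uniformly
over $M$-admissible laws.
\begin{itemize}
\item[(i)] For $r_0\le r\le L$,
\[
N^2\,\mean[\Theta(\Lambda_r)]\le\frac{CM^C}{\delta\,\pi(r)} .
\]
\item[(ii)] Fix the conductances of the central cell arbitrarily, and change one of
them as in Lemma~\ref{lem:shield}(ii). The resulting change $\Delta F$ of an
observable satisfies
\[
N^2\,\mean|\Delta F|\le CM^Ct/\delta+o(1)\qquad\text{as }N\to\infty .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Take $\kappa=32^{-10}$, $\ell_0=C_\kappa L(\delta/M)$ and $\ell_k=32^k\ell_0$. Then
$L\le\ell_0\le CM^CL$. Let $k_*$ be the largest $k$ with $\ell_k\le N/4$, and write
$\Theta_k=\Theta(\Lambda_{\ell_k})$. Let $G_k$ be the event of
Lemma~\ref{lem:circuits} at scale $\ell_k$, with $R_k=CM^C32^{2k}$. It depends only
on $\A(\ell_k,\ell_{k+1})$, so it is independent of $\Theta_{k+1}$. By
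Lemma~\ref{lem:shield}(i), for $k<k_*$,
\[
\Theta_k\le2R_k^2\,s(\Lambda_{\ell_{k+1}})+1_{G_k^c}\,\Theta_{k+1}.
\]
Translation invariance gives $\mean[s(\Lambda_\ell)]\le C(\ell/N)^2$. Hence
$\mean[\Theta_k]\le CR_k^2(\ell_k/N)^2+\kappa\,\mean[\Theta_{k+1}]$. Since
$\Theta_{k_*}\le1\le C(\ell_{k_*}/N)^2$, iteration yields
\begin{equation}\label{eq:theta}
\mean[\Theta_k]\le CM^C\,32^{6k}(L/N)^2,\qquad k\le k_* .
\end{equation}
By Lemma~\ref{lem:arms} and independence,
$\mean[\Theta(\Lambda_r)]\le\pi_\eps(r,L)\,\mean[\Theta_0]$. Now (i) follows from
\eqref{eq:wild} and $\delta L^2\pi(r)\pi(r,L)\asymp1$.

For (ii), note that $\Delta F=0$ unless $\A(r_0,L)$ is $W$-crossed. Apply
Lemma~\ref{lem:shield}(ii) at the first $k$ for which $G_k$ holds. By independence,
\[
\mean|\Delta F|\le\pi_\eps(r_0,L)\sum_{k<k_*}\kappa^k\,tR_k\,
\mean[\Theta_{k+1}]+\kappa^{k_*}.
\]
The first term is at most $CM^Ct\,\pi(L)L^2/N^2$ by \eqref{eq:theta}. The second is
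at most $C(\ell_0/N)^{10}$.
\end{proof}

\section{Pivotal Resistors and Self-duality}\label{sec:piv}

In this section $\LL$ is the triangular lattice.

\subsection{The two kinds of resistors}

An \emph{insertion} consists of a distinguished edge of the central triangle and
states for its other two edges. It has kind $A$ if both are closed, and kind $B$ if
exactly one is open. Choose the kind by a fair coin and the position uniformly.
Put independent critical percolation on the rest of $\Lambda_r$, and define
$H_\ell$ as before, with the distinguished edge closed. By local modification, the
probability of $H_\ell$ given either kind is comparable to $\pi(\ell)$.

On $H_r$, the \emph{pattern} $\tau$ records the partition of $\partial\Lambda_r$
into clusters, and the unordered pair of classes attached to the distinguished
edge. Suppose this edge is given conductance $g$. On $H_r$, the box acts on the
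exterior network by shorting each class and joining the two recorded classes by
the conductance $g$. Off $H_r$, the value of $g$ has no effect on the exterior.
Define
\[
\nu_A=\PR(H_r,\ \tau\in\cdot\mid\text{kind }A),\qquad
\nu_B=\PR(H_r,\ \tau\in\cdot\mid\text{kind }B),
\]
and let $|\nu_A|,|\nu_B|\asymp\pi(r)$ be their total masses.

\begin{proposition}\label{prop:memory}
For every $\eta>0$ there is $r$ such that, in total variation,
\[
\bigl\|\nu_A/|\nu_A|-\nu_B/|\nu_B|\bigr\|\le C\eta .
\]
\end{proposition}

\begin{proof}
Let $\Q=\PR(\cdot\mid H_r)$, and let $U(m,n)$ be the event that exactly two
clusters cross $\A(m,n)$. By independence, (P1) and (P2),
\begin{equation}\label{eq:unique}
\Q(U(m,n)^c)\le C(m/n)^\gamma,\qquad m<n\le r .
\end{equation}

We first check that
\begin{equation}\label{eq:markov}
H_r=H_n\cap H'_m\qquad\text{on }U(m,n).
\end{equation}
One inclusion is clear. For the other, let $K_1,K_2$ be the crossing clusters of
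$\A(m,n)$. On $H_n\cap H'_m$, each is joined to its own endpoint of the
distinguished edge and to $\partial\Lambda_r$. They are joined to each other
neither in $\Lambda_n$ nor in $\A(m,r)$. A shortest open path from $K_1$ to $K_2$
would therefore cross $\A(m,n)$ in a third cluster. So no such path exists, and
$H_r$ holds.

Let $D\ge100$ and $J$ be large integers. Put $m_j=r_0(32D)^j$ and $r=Dm_J$. Let
$g_j$ be the $\Q$-probability of kind $A$ given the configuration in $\A(m_j,r)$.
This is a reverse martingale with values in $[0,1]$. Hence
$\Q[|g_j-g_{j+1}|]\le J^{-1/2}$ for some $j<J$. Set $n=Dm_j$. Let $Y$ be the
configuration in $\Lambda_n$, including the insertion, and let $Z$ be the
configuration in $\A(32n,r)$. Then $g_{j+1}=h(Z)$ for a function $h$. By
\eqref{eq:markov}, on $U(m_j,n)$ the variable $g_j$ depends only on $\A(m_j,n)$.
There is therefore a function $g$ with
\begin{equation}\label{eq:close}
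\Q\bigl[|g(Y)-h(Z)|\bigr]\le\zeta:=J^{-1/2}+CD^{-\gamma}.
\end{equation}

Take $S,S'$ from (P4), and put $u(Y)=\PR(H_{2n}\cap S\mid Y)$ and
$v(Z)=\PR(H'_{16n}\cap S'\mid Z)$. We may assume that $\eta$ is small, so that
$\mean[u]\ge\PR(H_{2n})-\eta\,\PR(H_n)\ge c\,\pi(n)$. By (P4) and \eqref{eq:close},
\[
c_\eta\,\mean\bigl[|g(Y)-h(Z)|\,u(Y)\,v(Z)\bigr]\le\zeta\,\PR(H_r).
\]
Under $\PR$ the variables $Y$ and $Z$ are independent. Hence some value $g_*$ of
$g$ satisfies
\[
\mean\bigl[|g_*-h(Z)|\,v(Z)\bigr]\le C\zeta\,\pi(n,r)/c_\eta .
\]
On the other hand $\PR(H_r\mid Z)\le C\pi(n)(v(Z)+w(Z))$, where
$w(Z)=\PR(H'_{16n}\setminus S'\mid Z)$ has mean at most $\eta\,\pi(32n,r)$. With
(P1) we obtain
\[
\Q\bigl[|h(Z)-g_*|\bigr]\le C\zeta/c_\eta+C\eta .
\]
Choose $D$ and $J$ so that $\zeta\le\eta(1\wedge c_\eta)$. Both kinds have
$\Q$-probability bounded below. By Bayes' formula, the laws of $Z$ given the two
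kinds are thus within $C\eta$ in total variation.

Finally, on $H_r\cap U(32n,r)$ the pattern is a function of $Z$: the recorded
classes are those of the two crossing clusters, and no other cluster meeting
$\partial\Lambda_r$ reaches $\Lambda_{32n}$. We conclude with \eqref{eq:unique}.
\end{proof}

\subsection{A self-dual network}

For $z\in[-\infty,\infty]$, let $\mathsf A_z$ and $\mathsf B_z$ be the laws of a
uniformly permuted triple of conductances $(e^z,0,0)$ and $(e^z,\infty,0)$
respectively. Write $[z]=\pm\infty$ according to the sign of $z$. For $K\ge1$ and
$a,b\in[1,2]$ define
\[
\mu^{a,b}=\mu_c+\delta\int_{-K}^K\Bigl(a(\mathsf A_z-\mathsf A_{[z]})
+b(\mathsf B_z-\mathsf B_{[z]})\Bigr)dz .
\]

\begin{lemma}\label{lem:selfdual}
For $\delta$ small in terms of $K$, $\mu^{a,b}$ is a $Ce^K$-admissible probability
law. Under $\mu^{a,a}$, the quadratic forms \eqref{eq:energy} of the network and of
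its dual have the same law.
\end{lemma}

\begin{proof}
The subtracted mass is $O(K\delta)$ and sits on atoms of $\mu_c$. This gives
positivity and $(b.1)$. Let $P_0$ be the probability that the three vertices are
separated, and $P_3$ the probability that all are joined. Two rotation invariant
laws of partitions are stochastically ordered as soon as $P_0$ and $P_3$ are
ordered in opposite directions. For the edges of positive conductance, $(P_0,P_3)$
differs from its critical value by $(-aK\delta,bK\delta)$. For the open edges it
differs by $(aK\delta,-bK\delta)$. This gives $(b.2)$.

The dual of a cell is a star. Eliminating the centres of these stars produces a
triangular network with independent downward triangles. We rotate it by $\pi$,
which does not change the quadratic form. The cell with no connections and the
fully shorted cell are exchanged, and a cell with one open edge keeps its type.
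Since
\[
(1-p_c)^3=p_c^3+3p_c^2(1-p_c),
\]
the law $\mu_c$ is preserved up to electrical equivalence. The triple $(e^z,0,0)$
becomes the star $(e^{-z},\infty,\infty)$, which acts as $\mathsf B_{-z}$. The
triple $(e^z,\infty,0)$ becomes the star $(e^{-z},0,\infty)$, which acts as
$\mathsf A_{-z}$. Thus $\mu^{a,b}$ is mapped to $\mu^{b,a}$.
\end{proof}

\section{Proof of the Asymptotic Formula}\label{sec:proof}

We may assume $x_c=0$. Write $X_e=q(U_e)$, where the $U_e$ are independent and
uniform on $(0,1)$, and $q$ is the nonincreasing quantile function of $X$. By
$(a.1)$, $q(p_c)=0$ and $q'(p_c)=-1/\varrho$. Put $\delta=\varrho/\beta$, and call
$z_e=(p_c-U_e)/\delta$ the \emph{level} of $e$. Then $\log c_e$ has the sign of
$z_e$, and
\begin{equation}\label{eq:level}
|\log c_e|\ge c|z_e|,\qquad \log c_e=z_e+o(1)\quad\text{as }\beta\to\infty,
\end{equation}
the second relation being uniform for bounded levels.

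Let $\mu$ be the original law of a cell. Let $\mu_K$ be the law obtained by using
the conductance $e^{z_e}$ if $|z_e|\le K$, and $e^{[z_e]}\in\{0,\infty\}$ otherwise.
For two laws of a cell define the pseudometric
\[
\mathrm d(\mu',\mu'')=\limsup_{N\to\infty}\ \sup_F\,
\bigl|\mean_{\mu'}[F]-\mean_{\mu''}[F]\bigr|,
\]
the supremum being over observables. We estimate it by interpolation. If the cells
have law $(1-t)\mu'+t\mu''$, translation invariance gives
\begin{equation}\label{eq:russo}
\frac{d}{dt}\mean_t[F]=N^2\int\mean_t[F\mid\text{central cell}=y]\,
(\mu''-\mu')(dy).
\end{equation}
The same formula holds, with a sum over the edges of a cell, when independent edges
are interpolated separately.

\begin{lemma}\label{lem:trunc}
For integers $K\ge1$,
$\ \limsup_{\beta\to\infty}\mathrm d(\mu,\mu_K)\le Ce^{-cK}$.
\end{lemma}

\begin{proof}
Let $\tilde\mu_k$ be obtained from $\mu$ by opening the edges of level above $k$
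and closing those of level below $-k$. Then $\tilde\mu_k=\mu$ for $k\ge1/\delta$.
By \eqref{eq:level} and monotonicity of the energy,
$\mathrm d(\tilde\mu_K,\mu_K)\to0$ as $\beta\to\infty$.

Interpolate between $\tilde\mu_k$ and $\tilde\mu_{k+1}$ independently on each edge.
Along the interpolation, edges with $|z_e|>k+1$ are open or closed according to the
sign of $z_e$. For large $\beta$, edges of level at least $-1$ have $c_e\ge e^{-2}$,
and edges of level at most $1$ have $c_e\le e^2$. So all intermediate laws are
$Ck$-admissible.

An edge is affected only if $k<|z_e|\le k+1$, which has probability at most
$2\delta$. By \eqref{eq:level}, its modification is then of the form in
Proposition~\ref{prop:infl}(ii), with $t=e^{-ck}$. Hence
$\mathrm d(\tilde\mu_k,\tilde\mu_{k+1})\le Ck^Ce^{-ck}$. Sum over the finitely many
$k$ with $K\le k<1/\delta$.
\end{proof}

\begin{proposition}\label{prop:trade}
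Let $\LL$ be the triangular lattice. For every $K\ge1$ and $\eta>0$ there is
$\bar a\in[1,2]$ such that
\[
\limsup_{\delta\to0}\mathrm d(\mu_K,\mu^{\bar a,\bar a})\le C_K\,\eta .
\]
\end{proposition}

\begin{proof}
Under $\mu_K$ the edges are independent. The law of each one is the critical law
plus $\delta\int_{-K}^K(\mathbf 1_{e^z}-\mathbf 1_{e^{[z]}})\,dz$, where
$\mathbf 1_x$ is the unit mass at $x$. Expand the product over the three edges. An
edge whose two companions are open has no electrical effect. Therefore, up to
electrical equivalence,
\[
\mu_K=\mu^{a,b}+O(K^2\delta^2),\qquad a=3(1-p_c)^2,\quad b=6p_c(1-p_c),
\]
where the error has total mass zero and is measured in total variation. Note that
$a,b\in[1,2]$.

Take $r$ from Proposition~\ref{prop:memory} and set
\[
\bar a=\frac{a|\nu_A|+b|\nu_B|}{|\nu_A|+|\nu_B|},\qquad
\nu=(\bar a-a)\nu_A+(\bar a-b)\nu_B .
\]
Since $(\bar a-a)|\nu_A|=-(\bar a-b)|\nu_B|$, we have $\|\nu\|\le C\eta\,\pi(r)$.

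Apply \eqref{eq:russo} to $\mu_K$ and $\mu^{\bar a,\bar a}$. All their mixtures are
$M$-admissible with $M=Ce^K$. Condition on the cells outside $\Lambda_r$. Except
with probability $CMr^2\delta$, no noncentral cell of $\Lambda_r$ is in $W$, and
given this event these cells form critical percolation.

On that event, consider the change of $F$ when the conductance of the distinguished
edge of an insertion goes from $e^{[z]}$ to $e^z$. It vanishes off $H_r$. On $H_r$
it is a function $\phi_z(\tau)$ of the pattern, the same for both kinds, and
$|\phi_z|\le\Theta(\Lambda_r)$. The terms of order $\delta$ therefore contribute
$\delta\int_{-K}^K\nu(\phi_z)\,dz$. The complementary event and the terms of order
$\delta^2$ contribute at most $C_Kr^2\delta^2\,\Theta(\Lambda_r)$.

For small $\delta$ we have $r\le L$, and Proposition~\ref{prop:infl}(i) gives
\[
\Bigl|\frac d{dt}\mean_t[F]\Bigr|
\le C_K\bigl(\eta\,\delta\,\pi(r)+r^2\delta^2\bigr)N^2\,\mean_t[\Theta(\Lambda_r)]
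\le C_K\Bigl(\eta+\frac{r^2\delta}{\pi(r)}\Bigr).
\]
Integrate over $t\in[0,1]$ and let $\delta\to0$ with $r$ fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\LL$ be square or triangular, and fix a small $\alpha>0$. We claim that for
all large $\beta$ there is a law $\bar\mu$ with
$\mathrm d(\mu,\bar\mu)<\alpha/100$, under which the network and its dual have
equally distributed quadratic forms. On the square lattice $p_c=1/2$, so $\mu_K$ is
invariant under $c_e\mapsto1/c_e$, and Lemma~\ref{lem:trunc} suffices. On the
triangular lattice, choose first $K$ by Lemma~\ref{lem:trunc}, then $\eta$ in
Proposition~\ref{prop:trade}, and use Lemma~\ref{lem:selfdual}.

Write $\sigma=\sigma(\beta)$, and consider the observables given by
\[
f_+(t)=\alpha\wedge(t-\log\sigma-\alpha)_+,\qquad
f_-(t)=\alpha\wedge(t-\log\sigma+2\alpha)_+ .
\]
Under $\mu$, their means tend to $0$ and $\alpha$ as $N\to\infty$. Hence, for every
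unit vector $\xi$ and all large $N$,
\[
\PR_{\bar\mu}\bigl(|\log(\xi\cdot\Sigma_N\xi)-\log\sigma|>2\alpha\bigr)\le1/50 .
\]
Three distinct directions determine a quadratic form. So with $\bar\mu$-probability
at least $3/4$, the matrix $\Sigma_N$ is finite and
$|\sigma^{-1}\Sigma_N-\mathrm{Id}|\le C\alpha$. By self-duality, the same bound
holds for $\Sigma_N^*$ with probability at least $3/4$. On the intersection of the
two events, \eqref{eq:dual} gives $|\log\sigma|\le C\alpha$. As $\alpha$ was
arbitrary, $\sigma(\beta)\to1$.

The honeycomb network is dual to the triangular network with conductances
$e^{-\beta X_e}$. The two thresholds add up to one, so $-X$ satisfies $(a.1)$ on the
triangular lattice, with critical value $-x_c$. By \eqref{eq:dual} the two effective
conductivities are reciprocal, and the result follows.
\end{proof}

\begin{corollary}
Let $p=2\sin(\pi/18)$, and let $g_{\mathrm T}$ and $g_{\mathrm H}$ be the bond
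conductances of the homogeneous triangular and honeycomb networks with conductivity
$\sigma(\beta)$. If $c_e=e^{-\beta U_e}$ with $U_e$ uniform on $(0,1)$, then
\[
g_{\mathrm T}\sim\frac1{\sqrt3}\,e^{-\beta p},\qquad
g_{\mathrm H}\sim\sqrt3\,e^{-\beta(1-p)} .
\]
If $\log c_e$ is a centred Gaussian variable of variance $\beta^2$, then
$g_{\mathrm T}\sim e^{\beta x}/\sqrt3$ and $g_{\mathrm H}\sim\sqrt3\,e^{-\beta x}$,
where $x$ is the standard Gaussian quantile of order $1-p$.
\end{corollary}

\begin{proof}
Both laws satisfy $(a.1)$ and $(a.2)$. Apply Theorem~\ref{thm:main}, with
$\sigma=\sqrt3\,g_{\mathrm T}$ and $\sigma=g_{\mathrm H}/\sqrt3$ respectively.
\end{proof}

\end{document}
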